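\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\reg{{\rm reg}}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}
\newcommand\proof{{\noindent {\em Proof}.}\hspace{2mm}}
\newcommand\qed{{\hfill $\Box$}\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Cubic fivefolds and O'Grady's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The intermediate jacobians of the cubic fivefolds through a general cubic fourfold $X$ form an integrable system, found by Iliev and Manivel. Liu, Liu and Xu compactified it to an irreducible symplectic variety $M$ of dimension $42$. We construct $M$ for every smooth $X$ and determine the invariants of its deformation type. The second cohomology of the regular locus is the lattice of O'Grady's tenfolds, while that of $M$ itself is $U(3)^3\oplus E_8(-3)^2\oplus A_2(-1)$. We compute the Fujiki constant and show that the monodromy group is maximal. This gives a global Torelli theorem, and a bijection between the bimeromorphism classes of deformations of $M$ and those of O'Grady's tenfolds. We also find such a tenfold in the singular locus of $M$ for each $2$-neighbour of O'Grady's lattice, and we prove that $M$ is not an orbifold.
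\end{abstract}

\section{Introduction}

\subsection*{1.1 Background}

Two integrable systems of intermediate jacobians are attached to a smooth cubic fourfold $X\subset\PP^5$. The first one, due to Donagi and Markman \cite{DM}, comes from the hyperplane sections of $X$. It was compactified by Laza, Sacc\`a and Voisin \cite{LSV} for general $X$, and by Sacc\`a \cite{S1} for every smooth $X$, to a hyperk\"ahler tenfold $N(X)$ of O'Grady's type OG10.

The invariants of this tenfold are known. Let $\Lambda$ be the primitive part of $H^4(X,\ZZ)$, with the sign of the form reversed and the weight shifted to $2$, and let $U$ be the hyperbolic plane. Then $H^2(N(X),\ZZ)$ is Hodge isometric to
$$L=U\oplus\Lambda\simeq U^3\oplus E_8(-1)^2\oplus A_2(-1),$$
where $U$ is spanned by a relative theta divisor and the pull-back of a hyperplane, see \cite{Ra,On,DMS}. The monodromy group is the group $O^+(L)$ of isometries which preserve the orientation of positive $3$-planes \cite{On}.

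The second system is given by the main theorem of Iliev and Manivel (\cite{IM}, Theorem 13), of which Markushevich \cite{Ma} found a Hodge theoretic proof:

\smallskip
{\it For general $X$, the $21$-dimensional intermediate jacobians of the cubic fivefolds with hyperplane section $X$ form an algebraic integrable system over a dense open subset of their parameter space.}
\smallskip

The strongest form of this theorem in the literature is, to our knowledge, due to Y.~Liu, Z.~Liu and C.~Xu. It rests on the following criterion (\cite{LLX}, Theorem 1.1), which builds on work of Sacc\`a \cite{S2}.

\smallskip
{\bf (LLX)} {\it Let $\pi:J\ra B$ be a morphism from a smooth quasi-projective symplectic variety to a normal projective variety, whose image has a complement of codimension at least two. Assume that the symplectic form extends holomorphically to a smooth compactification, that the very general fibers are simple Lagrangian abelian varieties, and that $\pi$ is not isotrivial. Then $\pi$ extends to a Lagrangian fibration on a projective $\QQ$-factorial terminal irreducible symplectic variety $M\supset J$.}
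\smallskip

For general $X$ they deduce that the Iliev--Manivel system has such a compactification $M\ra\PP(1^{15},2^6,3)$, with $b_2(M)\ge 24$. This is a new deformation type. Koll\'ar observed that the singularities of the base force $M$ to be singular (see the footnote to Remark 1.3 in \cite{LLX}). But $M$ is an output of the minimal model program, and the construction does not reveal its Beauville--Bogomolov lattice, its Fujiki constant, its monodromy group or the nature of its singularities.

\subsection*{1.2 Summary of the results in the paper}

Our first main result removes the generality assumption and determines the first three of these invariants.

\smallskip
{\it For every smooth cubic fourfold $X$, the Iliev--Manivel system exists and has a $\QQ$-factorial terminal irreducible symplectic compactification $M$. All these varieties are locally trivial deformations of each other. The regular locus is simply connected, and for a suitable normalization of the Beauville--Bogomolov form $q$ there is a Hodge isometry $H^2(M_\reg,\ZZ)\simeq L$. Moreover
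$$\int_M u^{42}=\frac{41!!}{192}\,q(u)^{21},\qquad H^2(M,\ZZ)=6L^*\subset L,\qquad {\rm Mon}^2(M)=O^+(L),$$}
see Theorems \ref{exist}, \ref{form}, \ref{mon}, \ref{lattice} and Proposition \ref{defo}.
\smallskip

Here $L^*$ is the dual lattice and $41!!=1\cdot 3\cdots 41$. We say that a primitive symplectic variety, projective or not, is {\it of IM type} if it is a locally trivial deformation of such an $M$. We obtain the following Torelli theorem.

\smallskip
{\it Two varieties of IM type are bimeromorphic if and only if their second cohomology groups are Hodge isometric. Their bimeromorphism classes are in natural bijection with those of the manifolds of type OG10}, see Corollary \ref{torelli}.
\smallskip

Our second main result concerns the singularities of an arbitrary variety $M$ of IM type.

\smallskip
{\it The $3$-part of $L/6L^*$ is accounted for by exactly $3^{11}(3^{11}-1)/2$ points of $M$, which are isolated singularities of type $\frac13(1^{21},2^{21})$. For each of the $2^{23}-2^{11}-1$ two-neighbours $L'$ of $L$, the singular locus has a component whose normalization is a manifold of type OG10 with second cohomology $L'$. The points of $M$ which are not quotient singularities form a set of dimension at least $20$}, see Theorems \ref{points}, \ref{tenfolds} and \ref{nonquot}.
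\smallskip

We do not claim that this is a complete list of the singularities.

In \S 2 we compute $H^2(M_\reg,\ZZ)$ from the vanishing cycles of affine cubics, and construct the symplectic form from periods, as in \cite{DM,Ma}. In \S 3 we compute $q$ on a pencil of hyperplane sections of a cubic sixfold, and then the monodromy. The idea of combining the monodromy of cubic fourfolds with the theta divisor is taken from Onorati's work \cite{On} on $N(X)$. In \S 4 we use the monodromy to move any point at which a class of $L$ is locally nontrivial into a fiber over a singular point of the base. This sharpens Koll\'ar's observation. In \S 5 we study a torus action near the fiber of a cubic fivefold with a singular point of corank four. An orbifold chart there would contradict the classification of singular cubic threefolds in \cite{KP}.

\section{The integrable system of an arbitrary smooth cubic fourfold}

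\subsection*{2.1 The base}

Let $X\subset\PP V=\PP^5$ be a smooth cubic with equation $P$. Choose a complement $\cQ\subset S^2V^*$ to the span of the partial derivatives of $P$, and let $\hat B=\cQ\oplus V^*\oplus\CC\simeq\CC^{22}$. For $b=(p_2,p_1,p_0)\in\hat B$ put
$$F_b=P+p_2+p_1+p_0,\qquad Z_b^0=\{F_b=0\}\subset V,\qquad Z_b=Z_b^0\cup X\subset\PP^6 .$$
Any polynomial with leading form $P$ is brought to this shape by a unique translation. The homotheties of $V$ give an action of $\CC^*$ on the family, with weights $1,2,3$ on $\hat B$. As in \cite{LLX}, our base is
$$B=(\hat B-0)/\CC^*=\PP(1^{15},2^6,3).$$
Its singular locus consists of the space $\PP^5=\{(0,p_1,0)\}$, with stabilizer $\mu_2$, and the point $o=(0,0,1)$, with stabilizer $\mu_3$. The family descends to $B_\reg$.

Since $X$ is smooth, $Z_b$ is smooth along $X$, and $F_b$ has $64$ critical points counted with multiplicities. The product of the critical values is a polynomial on $\hat B$, monic of degree $64$ in $p_0$, hence of weight $192$. It is reduced, since for general $p_1$ the critical points are nondegenerate and have distinct values. It is irreducible, since the pairs formed by $b$ and a singular point of $Z_b$ are parameterized by $V\times\cQ$. Let $\Delta\subset B$ be its zero locus.

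Let $B_s=B_\reg-\Delta$, and let $B_n\subset B_\reg$ be the open set where $Z_b$ is smooth or has a single node. We write $j:B_s\ra B_n$ for the inclusion. The divisor $\Delta\cap B_n$ is smooth and $B-B_n$ has codimension at least two. Thus $B_n$ is the quotient of a $2$-connected space by a free action of $\CC^*$. It is simply connected, and $H^2(B_n,\ZZ)=\ZZ f$ with $f=c_1(\cO(1))$. We have $[\Delta]=192f$ and $c_1(B_n)=30f$.

Three general binary forms of degrees $1,2,3$, with values in $\cQ,V^*,\CC$, define a map $C=\PP^1\ra B_n$ transverse to $\Delta$, with $f\cdot C=1$. We call it a {\it line}. There is a line through a general point in a general direction. Substituting the three forms in $F_b$ gives the equation of a cubic sixfold $W\subset\PP^7$. The family over $C$ is the pencil of hyperplane sections of $W$ through $X$, with total space $\tilde W={\rm Bl}_XW$. By transversality $W$ is smooth, and this is a Lefschetz pencil.

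Let $H$ be the local system $H^5(Z_b,\ZZ)\simeq H_5(Z_b,\ZZ)$ on $B_s$, of rank $42$. By Lefschetz theory the vanishing cycles generate $H$ and are conjugate up to sign, so they are primitive. The monodromy is Zariski dense in $Sp_{42}$ (\cite{De}, \S 4.4). In particular the very general intermediate jacobian $J(Z_b)$ is simple, and the family is not isotrivial. Let $E$ be the canonical extension to $B_n$ of the rank $21$ Hodge bundle $H^{3,2}(Z_b)$.

\begin{lemm}\label{hodge}
We have $c_1(E)=30f$.
\end{lemm}

\proof By \cite{Zu}, the lowest Hodge piece ${\rm Gr}_F^2$ of $H^k(C,j_*H_\CC)$ is $H^k(C,E^*)$. It vanishes for $k=0$, since $H$ has no invariants. The Leray spectral sequence shows that $H^1(C,j_*H_\QQ)$ differs from $H^6(\tilde W)=H^6(W)\oplus H^4(X)$ only by classes of type $(3,3)$. So $h^1(C,E^*)=h^{2,4}(W)+h^{1,3}(X)=8+1$. Riemann--Roch gives $21-\deg E_{|C}=-9$. \qed

\subsection*{2.2 The second cohomology group}

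Let $J_s\ra B_s$ be the family of intermediate jacobians. The monodromy around $\Delta$ is the transvection along a primitive vector. Hence Mumford's family of rank one degenerations \cite{Mu} pulls back to a flat projective morphism $\pi:J_n\ra B_n$ with $J_n$ smooth; compare \cite{LSV}, \S 1. We shall use the following standard properties of this family.

The fibers are integral. The zero section $z$ and the inversion extend to $J_n$, and the smooth locus of $\pi$ is $E^*/j_*H$. A singular fiber has two branches crossing normally along a principally polarized abelian variety of dimension $20$, whose normal bundles in the branches are topologically trivial. Near such a fiber $\pi$ is topologically the product of a nodal degeneration of elliptic curves with a constant family of tori. In particular $R^1\pi_*\ZZ=j_*H$, and $R^2\pi_*\ZZ$ injects into $j_*\wedge^2H$.

The monodromy of hypersurfaces of odd degree and odd dimension preserves a quadratic refinement of the intersection form modulo $2$ \cite{Be}. Such a refinement defines a symmetric relative theta divisor in $J_s$. Let $\Theta\subset J_n$ be its closure. It is a prime divisor, and it is relatively ample because on every fiber its class is proportional to that of a relative polarization.

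\begin{prop}\label{h2}
The variety $J_n$ is simply connected, and
$$H^2(J_n,\ZZ)=\ZZ f\oplus\ZZ\Theta\oplus\Lambda,$$
where $\Lambda$ is identified with the group of classes on which the inversion acts by $-1$.
\end{prop}

\proof The group $\pi_1(J_n)$ is generated by loops in the zero section and loops in a smooth fiber. The former are trivial because $B_n$ is simply connected, and the latter because they are generated by vanishing cycles.

Consider the Leray spectral sequence of $\pi$. The invariants of $\wedge^2H$ are the multiples of the principal polarization, so $H^0(R^2\pi_*\ZZ)$ is generated by $\Theta$. Because of the section $z$, the classes which vanish on the fibers form a direct sum $\ZZ f\oplus H^1(B_n,j_*H)$. The second summand is the kernel of $z^*$ in this sum, and the inversion acts on it by $-1$. It remains to identify it with $\Lambda$.

The Gysin sequence of $X\subset Z_b$ gives an exact sequence of local systems on $B_s$,
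\begin{equation}\label{gysin}
0\lra H\lra H^5(Z_b^0,\ZZ)\lra\Lambda\lra 0,
\end{equation}
hence a connecting map $\partial:\Lambda\ra H^1(B_s,H)$. The subgroup $H^1(B_n,j_*H)$ of $H^1(B_s,H)$ consists of the classes of those cocycles which send each meridian of $\Delta$ to a multiple of its vanishing cycle.

Fix general $p_2,p_1$ and let $p_0$ vary. The discriminant is monic in $p_0$, so a distinguished system of meridians $\gamma_1,\ldots,\gamma_{64}$ in this affine line generates $\pi_1(B_s)$. Since $X$ is smooth, the polynomial $F_b:V\ra\CC$ is topologically trivial at infinity. Therefore the contractible space $V$ is obtained from $Z_b^0$ by attaching $6$-cells along the vanishing cycles $\delta_1,\ldots,\delta_{64}$, and these form a basis of $H_5(Z_b^0,\ZZ)$. For $m\in H^5(Z_b^0,\ZZ)$ the Picard--Lefschetz formula reads
$$\gamma_im-m=\pm\langle m,\delta_i\rangle\,\delta_i\in H .$$
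The $64$ integers $\langle m,\delta_i\rangle$ are arbitrary and determine $m$. So the cocycles in question are exactly the maps $\gamma\mapsto\gamma m-m$, each for a unique $m$. The coboundaries correspond to $m\in H$. Hence $\partial$ is an isomorphism onto $H^1(B_n,j_*H)$. \qed

For a line $C$ let $J_C=J_n\times_{B_n}C$. It is a smooth projective variety of dimension $22$.

\begin{lemm}\label{restr}
For $a\in\Lambda$ we have $\int_{J_C}a^2\Theta^{20}=\pm\,20!\,(a,a)_\Lambda$, with a sign independent of $a$. The restriction $H^2(J_n,\QQ)\ra H^2(J_C,\QQ)$ is injective. The Hodge structure of $H^2(J_n,\ZZ)$ is pure, and induces on $\Lambda$ the one coming from $X$.
\end{lemm}

\proof Let $\tilde a\in H^6(\tilde W)$ be the push-forward of $a\times 1$ from the exceptional divisor $X\times C$. The normal bundle of this divisor has degree $-1$ on $C$, so $\tilde a^2=-\int_Xa^2$. The class $\tilde a$ vanishes on the fibers of the pencil. Locally on the base it is the coboundary of a cochain, whose restriction to $Z_b^0$ is a lift of $a$ in (\ref{gysin}). Hence its Leray class in $H^1(C,j_*H_\QQ)$ is $\pm\partial a$. It follows that $\partial:\Lambda\ra H^1(C,j_*H_\QQ)$ is a morphism of Hodge structures, and up to sign an isometry for the cup product.

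On a principally polarized abelian variety of dimension $21$ one has $\int xy\,\theta^{20}=20!\,\langle x,y\rangle$ for $x,y\in H^1$. The first formula now follows from the multiplicativity of the Leray spectral sequence of $J_C\ra C$.

The three summands in Proposition \ref{h2} thus inject into the three Leray pieces of $H^2(J_C,\QQ)$. This gives injectivity, and hence purity. The last assertion holds because the Leray spectral sequences of $\tilde W$ and $J_C$ are compatible with the Hodge structure of $H^1(C,j_*H_\QQ)$, see \cite{Zu}. \qed

\subsection*{2.3 The symplectic form}

\begin{prop}\label{sympl}
There is a symplectic form $\sigma$ on $J_n$ for which $\pi$ is Lagrangian. It extends holomorphically to any smooth projective compactification.
\end{prop}

\proof Consider the class $\omega_b={\rm Res}\,(dx_1\cdots dx_6/F_b^2)\in H^5(Z_b^0,\CC)$. It is invariant under $\CC^*$. Its derivative in the direction $p\in\hat B$ is $-2\,{\rm Res}\,(p\,dx_1\cdots dx_6/F_b^3)$. After homogenization $T_bB$ is the degree two part of the jacobian ring of $Z_b$. So by Griffiths' description of the Hodge filtration, $\nabla\omega$ is an isomorphism $TB_s\ra E$. The dual isomorphism $E^*\ra T^*B_s$ sends $\gamma\in H_5(Z_b,\ZZ)$ to $dI_\gamma$, where $I_\gamma$ is the period of $\omega$ on a lift of $\gamma$ to $H_5(Z_b^0,\ZZ)$.

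Near a point of $\Delta\cap B_n$ with vanishing cycle $\delta$, a cycle $\gamma$ orthogonal to $\delta$ can be moved off the Milnor ball. Its period $I_\gamma$ then extends holomorphically across $\Delta$. The bundle $E^*$ is locally freely generated by a Lagrangian sublattice containing $\delta$. So our isomorphism extends to a holomorphic map $E^*\ra T^*B_n$. The divisor of its determinant is a multiple of $\Delta$, and has degree $30-30=0$ on a line by Lemma \ref{hodge}. Hence $E^*\simeq T^*B_n$.

The smooth locus of $\pi$ is therefore the quotient of $T^*B_n$ by a sheaf of closed $1$-forms, and it inherits the canonical symplectic form. Its complement in $J_n$ has codimension two, so we get a symplectic form $\sigma$ on $J_n$. The fibers and the zero section are Lagrangian.

The class of $\sigma$ has type $(2,0)$ on $J_C$. By Lemma \ref{restr} it is the class of a holomorphic $2$-form $\sigma'$ on a smooth projective compactification of $J_n$. The difference $\tau=\sigma-\sigma'$ is exact, so it restricts to zero on the projective manifold $J_C$ for every line $C$. Thus the contraction of $\tau$ with any vertical vector vanishes, and the closed form $\tau$ is the pull-back of $z^*\tau$. But $z^*\sigma=0$, and $z^*\sigma'=0$ because $B$ is rational. Hence $\sigma=\sigma'$. \qed

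By a {\it model} for $X$ we mean a projective $\QQ$-factorial terminal symplectic variety $M$ which contains $J_n$ with a complement of codimension at least two, and on which $\pi$ extends to a morphism to $B$.

\begin{theo}\label{exist}
Every smooth cubic fourfold has a model $M$. It is an irreducible symplectic variety, $M_\reg$ is simply connected, and
$$L:=H^2(M_\reg,\ZZ)=\ZZ f\oplus\ZZ\Theta\oplus\Lambda .$$
The group $H^2(M,\ZZ)$ is a subgroup of finite index in $L$. Every Hodge class in $L$ is the class of a Weil divisor.
\end{theo}

\proof We apply {\bf (LLX)} to $J_n\ra B$. Since $J_n$ is proper over $B_n$, it is the whole preimage of $B_n$. By a theorem of Schwald \cite{Sw}, every component of every fiber of $M\ra B$ meets $M_\reg$ and is Lagrangian. So $M-J_n$ has codimension at least two, and Proposition \ref{h2} applies to $M_\reg$. Irreducibility depends only on $J_n$, so it holds for all models.

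Let $\tilde M\ra M$ be a resolution which is an isomorphism over $M_\reg$. The kernel of $H^2(\tilde M,\ZZ)\ra L$ is spanned by the exceptional divisors. The cokernel is finite by purity. It is also torsion free, since it embeds in $H^1$ of the smooth part of the exceptional divisor. So the map is onto, and the last assertion follows from the Lefschetz theorem on $(1,1)$-classes. As $M$ is $\QQ$-factorial with rational singularities, $H^2(\tilde M,\QQ)$ is the direct sum of $H^2(M,\QQ)$ and the span of the exceptional divisors (\cite{KM}, \S 12.1). Hence $H^2(M,\QQ)=L_\QQ$. Finally $H^2(M,\ZZ)$ is torsion free, because $M$ is simply connected. \qed

\section{The quadratic form and the monodromy group}

\subsection*{3.1 The Beauville--Bogomolov form}

The form $q$ on $H^2(M,\QQ)$ has signature $(3,b_2-3)$ and satisfies a Fujiki relation $\int u^{42}=c\,q(u)^{21}$, see \cite{Sw,BL}. We write $(\ ,\ )$ for the associated bilinear form. Since $f^{42}=0$ and $f^{21}\Theta^{21}>0$, we have $q(f)=0$, and we can normalize $q$ by $(f,\Theta)=1$.

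\begin{theo}\label{form}
We have $q(\Theta)=-2$ and $c=41!!/192$. The classes $f$ and $e=\Theta+f$ form a standard basis of a hyperbolic plane $U$, and $L=U\oplus\Lambda$ is an orthogonal sum of Hodge lattices.
\end{theo}

\proof Compare the coefficients of $t^{21}$ and $t^{20}$ in $\int(u+tf)^{42}=c\,(q(u)+2t(u,f))^{21}$:
$$\binom{42}{21}\int u^{21}f^{21}=2^{21}c\,(u,f)^{21},\qquad
\binom{42}{20}\int u^{22}f^{20}=21\cdot 2^{20}c\,q(u)(u,f)^{20}.$$
The product of the weights of $B$ is $192$. So $192f^{21}$ is the class of a fiber and, as $H_2(B_n,\QQ)=\QQ$, the class $192f^{20}$ is that of $J_C$. The first identity gives $c=41!!/192$ for $u=\Theta$, and it gives $(a,f)=0$ for $u=a\in\Lambda$. The second one then becomes
\begin{equation}\label{qu}
q(u)=\frac{2}{22!}\int_{J_C}u^{22}\qquad\hbox{whenever }(u,f)=1.
\end{equation}
Take $u=\Theta+ta$. The term linear in $t$ vanishes, because the inversion fixes $\Theta$ and reverses $a$. So $(a,\Theta)=0$. By Lemma \ref{restr} the quadratic term gives $q(a)=\pm(a,a)_\Lambda$. The signature forces the plus sign.

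We compute $q(\Theta)$ by Riemann--Roch on $J_C$. The sheaf $\cO(\Theta)$ has no higher direct images, and its direct image on $B_n$ is a line bundle compatible with base change. The equation of $\Theta$ trivializes it, since $\Theta$ has no vertical component. Hence $\chi(J_C,\cO(\Theta))=1$.

Let $\Sigma\subset J_C$ be the critical locus, a union of $192$ principally polarized abelian varieties of dimension $20$. The bundle of relative logarithmic forms is $\pi^*E$. It contains $\Omega_{J_C/C}$, and the quotient is a numerically trivial line bundle on $\Sigma$. The normal bundle of $\Sigma$ is numerically trivial as well. By Lemma \ref{hodge} we get ${\rm ch}(\Omega_{J_C})=22+28f-[\Sigma]$. All products of $f$ and $[\Sigma]$ vanish, so ${\rm td}(J_C)=1-14f+[\Sigma]/12$. Using (\ref{qu}) we find
$$1=\frac{q(\Theta)}2-14+\frac{192}{12},$$
that is, $q(\Theta)=-2$. \qed

\subsection*{3.2 Varying the cubic fourfold}

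We need the following results on deformations of symplectic varieties.
\begin{enumerate}
\item[(D1)] Let $M_0'\ra M_0$ be a $\QQ$-factorial terminalization of a projective symplectic variety. All flat deformations of $M_0'$ are locally trivial. After a finite base change, any deformation of $M_0$ over a disc is dominated, birationally on each fiber, by a deformation of $M_0'$ \cite{Na}.
\item[(D2)] A locally trivial family is real analytically trivial, locally on the base (\cite{AV}, Proposition 5.1).
\item[(D3)] Birational projective $\QQ$-factorial terminal primitive symplectic varieties are locally trivial deformations of each other, and the birational map acts on $H^2$ by parallel transport (\cite{BL}, Theorem 6.16, and \cite{LMP}, Theorem 4.2).
\item[(D4)] On such a variety, the reflection in a prime divisor of negative square is a monodromy operator (\cite{LMP}, Theorem 1.6).
\end{enumerate}
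By (D2), parallel transport is induced by homeomorphisms which preserve the regular loci. So the lattice $L=H^2(M_\reg,\ZZ)\subset H^2(M,\QQ)$ is defined for every variety of IM type, and the locally trivial monodromy group ${\rm Mon}^2(M)$ acts on it. This group lies in $O^+(L)$, since the symplectic form and a K\"ahler class orient a positive $3$-plane.

\begin{prop}\label{defo}
All models of all smooth cubic fourfolds are locally trivial deformations of each other. There is a dense Zariski open set $\cS$ of cubic forms with the following property. The transport of $\Lambda$ along any path in $\cS$, extended by the identity of $U$, is a parallel transport operator between any models at the end points.
\end{prop}

\proof The varieties $J_n$ form an algebraic family over the open set of smooth cubic forms for which a given $\cQ$ is a complement. Take a form which is generic over a field of definition of this family, and spread out one of its models. After shrinking the base we get a dense open set $\cS$, a finite \'etale cover $\cS'\ra\cS$, and a flat projective family over $\cS'$ which contains the family of the $J_n$ and whose fibers are models. (Being $\QQ$-factorial and terminal is an open condition, see \cite{KM}, 12.1.10.) This family is locally trivial by (D1), and the decomposition of Proposition \ref{h2} is locally constant in it. Lifting paths to $\cS'$ and applying (D3) at both ends proves the second assertion.

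Now let $P$ be any smooth cubic form. Choose a smooth curve through $P$ which meets $\cS$, and compactify the family of the $J_n$ over it. Each fiber has a reduced component which is birational to a model, hence not uniruled. By \cite{KLSV}, \S 1 (see also \cite{S2}, \S 4), after a finite base change the family is birational to a flat projective one whose fibers are birational to these components and have canonical singularities and trivial canonical class. Its fiber $M_0$ over $P$ is symplectic, because the top power of $\sigma$ is a nonzero section of its canonical sheaf.

Apply (D1) to $M_0$. Then $M_0'$ is birational to the models of $P$. Its deformations given by (D1) are $\QQ$-factorial, terminal, K\"ahler and Moishezon, hence projective \cite{BL}, and they are birational to models of forms in $\cS$. We conclude by (D3). \qed

\subsection*{3.3 The monodromy group}

For $a\in\Lambda$ let $t_a\in O^+(L)$ be the Eichler transvection
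$$t_a(f)=f,\qquad t_a(e)=e+a-\tfrac12q(a)f,\qquad t_a(x)=x-(a,x)f\quad(x\in\Lambda).$$
We have $t_at_{a'}=t_{a+a'}$.

\begin{theo}\label{mon}
For every variety $M$ of IM type, ${\rm Mon}^2(M)=O^+(L)$.
\end{theo}

\proof We may assume that $M$ is a model of a form in $\cS$. By \cite{Be}, the monodromy group of cubic fourfolds is the subgroup of $O^+(\Lambda)$ acting trivially on $\Lambda^*/\Lambda=\ZZ/3$. It lies in ${\rm Mon}^2(M)$ by Proposition \ref{defo}. By (D3) so does the inversion, which acts as ${\rm id}_U\oplus-{\rm id}_\Lambda$. Hence $O^+(\Lambda)\subset{\rm Mon}^2(M)$.

Next suppose that $a\in\Lambda$ is a Hodge class. By Theorem \ref{exist} it is the class of a line bundle on $J_n$, algebraically trivial on the smooth fibers. The polarization is principal, so there is a section of $J_s$ such that the translation $\tau$ by this section satisfies $\tau^*\Theta\equiv\Theta+a$ modulo $f$. The birational map $\tau$ fixes $f$ and acts trivially on $f^\perp/f\subset H^1(B_s,H)$. The only isometry with these properties is $t_a$. So $t_a\in{\rm Mon}^2(M)$ by (D3).

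The Hassett divisors of discriminant $d\equiv0$ mod $6$, $d>6$, are infinite in number \cite{Ha}, so one of them meets $\cS$. Its points carry a Hodge class $a$ with $(a,\Lambda)=\ZZ$. By Proposition \ref{defo}, the $O^+(\Lambda)$-invariant subgroup $\{x\in\Lambda:\ t_x\in{\rm Mon}^2(M)\}$ contains such a class. It then contains $(a,\delta)\delta$ for every vanishing cycle $\delta\in\Lambda$. These cycles are conjugate and generate $\Lambda$, so the subgroup is all of $\Lambda$.

Finally, by (D4) the reflection in $\Theta=e-f$ is a monodromy operator. It exchanges $e$ and $f$, so we also get the transvections which fix $e$. Since $\Lambda$ contains a hyperbolic plane, Eichler's criterion (\cite{GHS}, Proposition 3.3) says that the two kinds of transvections generate a group which is transitive on the isotropic vectors $v$ with $(v,L)=\ZZ$. Any $g\in O^+(L)$ can therefore be corrected by a monodromy operator so as to fix $f$, and then by some $t_a$ so as to fix $e$ too. It then lies in $O^+(\Lambda)$. \qed

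\noindent{\it Remark}. We shall use two elementary facts. First, the orbit of $f$ under $O^+(L)$ spans $L$, since it contains $e$ and the $t_a(e)$. Second, $O^+(L)$ acts irreducibly on $L/2L$ and on $L/3L^*$. Indeed the form is nondegenerate on these spaces, so a nonzero invariant subspace contains a vector $v$ with $(v,f)\ne0$. It then contains $(t_{a'}-1)(t_a-1)v=-(v,f)(a,a')f$ for all $a,a'$, hence $f$.

\section{Application: The integral lattice and the singular locus}

\subsection*{4.1 Local obstructions}

Let $M$ be of IM type. For $y\in M$ let $M_y$ be a small contractible Stein neighbourhood, and put
$$L_y={\rm Ker}\big(L\lra H^2(M_y\cap M_\reg,\ZZ)\big).$$
Clearly $H^2(M,\ZZ)\subset L_y$. Since $M$ is Cohen--Macaulay and smooth in codimension two, $H^1(M_y\cap M_\reg,\cO)=0$. So a Weil divisor is Cartier at $y$ if and only if its class lies in $L_y$.

On a model $6f$ is Cartier, being the pull-back of a line bundle on $B$. Theorem \ref{mon} then gives
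\begin{equation}\label{six}
6L\subset H^2(M,\ZZ)\subset L_y .
\end{equation}
For $p=2,3$ we call {\it $p$-character at $y$} a nonzero homomorphism $\chi:L\ra\ZZ/p$ which vanishes on $L_y$. By (\ref{six}), $L_y$ is the intersection of the kernels of the characters at $y$.

By (D2) and Theorem \ref{mon}, every element of $O^+(L)$ is induced by a homeomorphism of $M$ which permutes the pairs $(y,\chi)$. Since the orbit of $f$ spans $L$, every such pair can be moved to one with $\chi(f)\ne0$. On a model, the point then lies over the singular locus of $B$, where we have the following description.

\begin{lemm}\label{quot}
Let $\hat J\ra\hat B'$ be the family of intermediate jacobians over the open set of $b\in\hat B$ with $Z_b$ smooth. In any model, the preimage of $B-\Delta=\hat B'/\CC^*$ is $\hat J/\CC^*$.
\end{lemm}

\proof Both varieties are normal and proper over $B-\Delta$, and contain $J_s$ with a complement of codimension at least two. An ample divisor of $M$ defines a Weil divisor on $\hat J/\CC^*$. Its pull-back to the abelian scheme $\hat J$ is ample on the general fiber, hence on all fibers. So both varieties are the relative Proj of the same algebra. \qed

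In particular the zero section extends over $B-\Delta$. The map $z^*:L\ra H^2(B_n,\ZZ)=\ZZ$ sends $f$ to $1$ and $\Lambda$ to $0$. Let $d=z^*\Theta$. The transformation formula for theta functions gives $z^*\cO(8\Theta)\simeq(\det E)^4$ on $B_s$. Hence $8d\equiv120$ mod $192$, and $3$ divides $d$. Therefore
\begin{equation}\label{ell}
z^*=(\ell,\cdot\,),\qquad\ell=e+(d+1)f,\qquad q(\ell)\equiv2\ \ {\rm mod}\ 3 .
\end{equation}
Let $b\in B-\Delta$ have stabilizer $\mu_p$. The regular part of a small neighbourhood of $b$ has $H^2=\ZZ/p$, generated by $f$, and $z$ maps it into $M_\reg$. So $(\ell,\cdot\,)$ mod $p$ is a $p$-character at $z(b)$. Such points $b$ exist for both primes. Indeed $Z_o$ is the cyclic triple cover of $\PP^5$ branched along $X$. Also, by Euler's formula, $Z_{(0,p_1,0)}$ is smooth whenever $X\cap\{p_1=0\}$ is smooth.

\begin{theo}\label{points}
On a variety of IM type, exactly $3^{11}(3^{11}-1)/2$ points have a $3$-character. They are isolated singularities of type $\frac13(1^{21},2^{21})$. They correspond bijectively, through $\chi=(v,\cdot\,)$, to the pairs $\pm v\in L/3L^*$ with $q(v)\equiv2$ mod $3$.
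\end{theo}

\proof We may work on a model. If a $3$-character at $y$ does not vanish on $f$, then $\cO_B(2)$ is not invertible at $\pi(y)$. So $\pi(y)=o$.

The group $\mu_3$ has no invariants in $H^5(Z_o)$, since $Z_o/\mu_3=\PP^5$. Hence it has $3^{21}$ fixed points on $J(Z_o)$. It acts with weights $(1^{15},2^6)$ on the slice $p_0=1$ of $\hat B$. By \S 2.3 it acts with the opposite weights on the tangent space of $J(Z_o)$. By Lemma \ref{quot} the fiber over $o$ contains exactly $3^{21}$ singular points of $M$, all of type $\frac13(1^{21},2^{21})$. At each of them the local group $H^2$ is $\ZZ/3$, generated by $f$. So each has a unique $3$-character with $\chi(f)=1$.

These characters form a set with at most $3^{21}$ elements, stable under all the $t_a$. If $\chi\circ t_a=\chi$, then $(a,\Lambda)\subset3\ZZ$, that is, $a\in3\Lambda^*$. In that case $3$ divides $q(a)$, and evaluation at $e$ gives $\chi(a)=0$. But $3\Lambda^*$ already has index $3^{21}$ in $\Lambda$. Therefore each $\chi$ vanishes on $3\Lambda^*$, hence on $3L^*$. Moreover the $3^{21}$ characters are distinct and form a single orbit.

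By (\ref{ell}) this is the orbit of $\ell\in L/3L^*$. There are exactly $3^{21}$ vectors $v\in L/3L^*$ with $(v,f)=1$ and $q(v)=2$, so all of them occur. This proves the theorem for the characters which do not vanish on $f$. The general case follows by monodromy, since an isolated singularity keeps its analytic type in a locally trivial family.

It remains to count. The space $L/3L^*$ is the orthogonal sum of a split quadratic space of dimension $22$ and a line with the form $x^2$. The split form takes each nonzero value $3^{21}-3^{10}$ times, and $2-x^2$ is never zero. So $q(v)=2$ has $3^{22}-3^{11}$ solutions. \qed

\begin{theo}\label{lattice}
For $M$ of IM type, $H^2(M,\ZZ)=6L^*$. The primitive integral Beauville--Bogomolov form on this group is $q/12$, and for this form
$$H^2(M,\ZZ)\simeq U(3)^3\oplus E_8(-3)^2\oplus A_2(-1),$$
with Fujiki constant $2^{36}\cdot3^{20}\cdot41!!$.
\end{theo}

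\proof Both $2$-characters and $3$-characters exist, and the latter vanish on $3L^*$. By the irreducibility of $L/2L$ and $L/3L^*$ we get
$$\bigcap_yL_y=2L\cap3L^*=6L^*.$$
By (\ref{six}), $H^2(M,\ZZ)$ lies between $6L$ and $6L^*$, and the index of $6L$ in $6L^*$ is $3$.

To decide between them we may take a model of a smooth cubic containing a plane $\Pi$. Let $h$ be the hyperplane class. The Hodge class $a=3[\Pi]-h^2$ lies in $3\Lambda^*$. It is not in $3\Lambda$, because $q(a)=-24$. By Theorem \ref{exist}, $2a$ is the class of a Weil divisor. It lies in every $L_y$, so this divisor is Cartier. As $2a\notin6L$, we conclude that $H^2(M,\ZZ)=6L^*$.

With the form $q/12$ this lattice is $L^*(3)$, and $A_2^*(3)\simeq A_2$. The Fujiki constant is $12^{21}\cdot41!!/192$. \qed

\begin{coro}\label{torelli}
Two varieties of IM type are bimeromorphic if and only if their integral second cohomology groups are Hodge isometric. The existence of a Hodge isometry $H^2(M_\reg,\ZZ)\simeq H^2(N,\ZZ)$ defines a bijection between the bimeromorphism classes of varieties $M$ of IM type and those of manifolds $N$ of type OG10. It sends the models of $X$ to $N(X)$.
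\end{coro}

\proof The lattices $L$ and $6L^*$ determine each other and have the same isometries. We use the global Torelli theorem of Bakker and Lehn (\cite{BL}, Theorem 1.1). For $\QQ$-factorial terminal primitive symplectic varieties with $b_2\ge5$, it says that the period map is surjective on each component of the marked moduli space, and that the varieties in one fiber are bimeromorphic.

Since $O(L)=\pm O^+(L)$, Theorem \ref{mon} shows that every Hodge isometry is a parallel transport operator up to sign. So Hodge isometric varieties are bimeromorphic. Conversely a bimeromorphic map is an isomorphism in codimension one, so it identifies the Hodge structures $L$. It preserves $q$, as one sees by evaluating Beauville's formula on a common resolution.

The bimeromorphism classes are thus the orbits of $O(L)$ in the period domain. By \cite{Ra,On} the same is true for type OG10. The last assertion follows from Theorem \ref{form} and \cite{DMS}. \qed

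\subsection*{4.2 O'Grady tenfolds in the singular locus}

A {\it $2$-neighbour} of $L$, in the sense of Kneser, is an even lattice $L'\subset L_\QQ$ such that $L\cap L'$ has index two in both. Since $L$ has odd discriminant, the $2$-neighbours correspond bijectively to the nonzero $v\in L/2L$ with $q(v)\equiv0$ mod $4$. Here $L\cap L'$ is the kernel of $(v,\cdot\,)$ mod $2$. The form $q/2$ on $L/2L$ is not split, because of the summand $A_2$. So there are $2^{23}-2^{11}-1$ neighbours. They form one orbit of $O^+(L)$: we may assume that $(v,f)$ is odd, and then $v\equiv t_a(e)$ for some $a$.

\begin{theo}\label{tenfolds}
Let $M$ be of IM type and $L'$ a $2$-neighbour of $L$. The singular locus of $M$ has an irreducible component whose normalization $N$ is a hyperk\"ahler manifold of type OG10, and for which the restriction $r:L_\QQ\ra H^2(N,\QQ)$ is an isometry with $r(L')=H^2(N,\ZZ)$. At its general point $M$ has the singularity $\CC^{10}\times(\CC^{32}/\pm1)$.
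\end{theo}

\proof In a locally trivial family, the components of the singular locus and their normalizations form locally trivial families. By Theorem \ref{mon} it suffices to treat one neighbour, on a model of a very general $X$.

Let $b=(0,p_1,0)$ with $Y=X\cap\{p_1=0\}$ smooth. The hyperplane $p_1=0$ cuts out on $Z_b$ the cone over $Y$. After blowing up the vertex, this cone becomes a $\PP^1$-bundle over $Y$, whose normal bundle has degree $1-3=-2$ on the rulings. It defines a morphism of Hodge structures
$$\varphi:H^3(Y,\ZZ)\lra H^5(Z_b,\ZZ)$$
which multiplies the intersection form by $-2$ and is compatible with the action of $\CC^*$. The kernel of $\varphi$ mod $2$ is invariant under the monodromy of the hyperplane sections, which acts irreducibly on $H^3(Y,\ZZ/2)$. It is not the whole space, as $4$ does not divide $2$. So the image of $\varphi$ is primitive. Thus $J(Y)$ embeds in the fixed locus of $\mu_2$ on $J(Z_b)$, and the principal polarization of $J(Z_b)$ restricts to twice that of $J(Y)$.

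On a slice of $\hat B$ at $b$, the involution has eigenspaces of dimensions $5$ and $16$. The same holds on the tangent space of $J(Z_b)$. By Lemma \ref{quot}, the varieties $J(Y)$ sweep out a $10$-dimensional component of the singular locus, with transversal singularity $\CC^{32}/\pm1$. Its normalization $N$ is birational to $N(X)$, and it is a symplectic variety by \cite{Ka}, Theorem 2.3. Let $N'\ra N$ be a $\QQ$-factorial terminalization. By (D3), $N'$ is smooth and $H^2(N',\ZZ)=H^2(N(X),\ZZ)$.

Let $r:L_\QQ\ra H^2(N',\QQ)$ be the pull-back. If $\sigma_t$ is the symplectic class of a small locally trivial deformation of $M$, then $\sigma_t^{10}$ vanishes on the corresponding deformation of $N$, for reasons of type. The Fujiki relation of $N'$ gives $q_{N'}(r\sigma_t)=0$. By the local Torelli theorem \cite{BL}, the $\sigma_t$ fill an open subset of the quadric $q=0$. So $q_{N'}\circ r$ is a multiple of $q$.

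Now $r(2f)$ is the hyperplane class $f'$ of $\PP^5$, and $r(\Theta)$ restricts to twice the principal polarization on the fibers. Hence $(rf,r\Theta)=1$, and $r$ is an isometry. It is bijective, since both spaces have dimension $24$. As it factors through $H^2(N,\QQ)$, no curve is contracted by $N'\ra N$. So $N=N'$.

Since $X$ is very general, the Hodge isometry $r$ respects the decompositions $U_\QQ\oplus\Lambda_\QQ$ of both sides, and equals $\pm1$ on $\Lambda_\QQ$. From $r(2f)=f'$ we obtain
$$r^{-1}H^2(N,\ZZ)=\ZZ\,2f\oplus\ZZ\,\tfrac12e\oplus\Lambda,$$
which is a $2$-neighbour of $L$. \qed

\section{Singularities which are not quotient singularities}

\subsection*{5.1 Cubic fivefolds with a point of corank four}

Let $P$ be general, and let $x_1,\ldots,x_4,u,v$ be coordinates on $V$. Then $G(x)=P(x,0,0)$ defines a general cubic surface $S$. Let $b\in B_\reg$ be the point defined by the polynomial $P+uv$, and let $\Omega$ be a small ball around it. By Bertini's theorem the origin is the only singular point of $\{P+uv=0\}$. This singularity is semi-quasihomogeneous, with principal part $G+uv$.

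Let $\cV$ be the rational middle homology of its Milnor fiber. By the Thom--Sebastiani theorem it is identified with $H_3(\{G=1\},\QQ)$, of dimension $16$. The radical $R\subset\cV$ of the intersection form consists of the tubes over $2$-cycles of $S$. So $R=H_2(S,\QQ)/K_S$, and $R^*=K_S^\perp$ is the span of the root system $E_6$. The local monodromy fixes $R$ pointwise.

For $b'\in\Omega$ let $\cV(b')\subset\cV$ be spanned by the vanishing cycles of the singular points of $Z_{b'}$. It is well defined up to monodromy. For a rational subspace $A\subset R^*$, with annihilator $A^\perp\subset R$, put
$$D(A)=\{b'\in\Omega:\ A^\perp\subset\cV(b')\}.$$
This is the locus where $A^\perp$ maps to zero in the homology of the part of $Z_{b'}$ inside a fixed Milnor ball. It is constructible and stable under specialization, so it is a closed analytic subset. The same definition applies to any deformation of the singularity.

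\begin{lemm}\label{dim}
If $\dim A\le2$, then $\dim_bD(A)\le10+\dim A$. If equality holds and $A\neq0$, then $A$ is spanned by a root subsystem of type $A_1$ or $A_2$.
\end{lemm}

\proof We first treat the homogeneous case. Let $\cP\simeq\CC^{11}$ be the analogue of $\hat B$ for $G$. For $p\in\cP$ let $Y_p\supset S$ be the projective closure of $\{G+p=0\}$, and let $D_0(A)\subset\cP$ be the corresponding locus. It is stable under $\CC^*$.

For $p\ne0$ the cubic threefold $Y_p$ has isolated singularities and is not a cone. A general hyperplane section through a singular point is a normal cubic surface which is not a cone, so it has Du Val singularities. Hence $Y_p$ is terminal, and $H_4(Y_p,\QQ)={\rm Cl}(Y_p)_\QQ$. Let $\Xi_p$ be the orthogonal complement of ${\rm Cl}(Y_p)$ in ${\rm Pic}(S)$. The exact sequence
$$H_4(Y_p,\QQ)\lra H_2(S,\QQ)\lra H_3(Y_p-S,\QQ)=\cV/\cV(p)$$
shows that $p\in D_0(A)$ if and only if $\Xi_p\subset A$.

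We now use the classification of Kuznetsov and Prokhorov (\cite{KP}, Theorems 1.9, 1.12, 1.13, 1.15 and Appendix A). It says that $\Xi_p$ is a nonzero {\it irreducible} root lattice. If its type is $A_1$, then $Y_p$ is the Segre cubic. If its type is $A_2$, then $Y_p$ is a hyperplane section of the Perazzo cubic $x_1x_2x_3=y_1y_2y_3$, on which a $4$-dimensional torus acts.

The pairs formed by such a threefold and a smooth hyperplane section depend on $4$ parameters in the first case, and on $9-4=5$ in the second. The surface $S$ is general among $4$ moduli, and $(\cP-0)/\CC^*$ classifies the threefolds through $S$ up to finite ambiguity. So the $p$ of type $A_1$ form a set of dimension at most $1$, and those of type $A_2$ a set of dimension at most $2$. Therefore $\dim D_0(A)\le\dim A$, with equality only in the cases stated.

It remains to show that $\dim_bD(A)\le10+\dim D_0(A)$. Consider the deformation of $G+uv$ given by
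$$\varepsilon^{-6}P(\varepsilon^2x,\varepsilon^3u,\varepsilon^3v)+uv+p(x),\qquad(\varepsilon,p)\in\CC\times\cP .$$
It is polynomial in $\varepsilon$, and the Milnor number at the origin is constant along $p=0$. Our definition gives an analytic germ in $\CC\times\cP$ which contains $\CC\times0$. Its fiber over $\varepsilon=0$ is $D_0(A)$. Its fiber over $\varepsilon\ne0$ is, after rescaling, the preimage of $D(A)$ under the map $(\cP,0)\ra(B,b)$ defined by $P+uv+p$. This preimage has dimension at least $\dim_bD(A)-10$. We conclude by the upper semicontinuity of fiber dimension. \qed

\subsection*{5.2 A torus action}

Let $\pi:M\ra B$ be a model for $X$.

\begin{lemm}\label{torus}
A compact torus $K$ of dimension $26$ acts on $\pi^{-1}(\Omega)$, through Hamiltonian flows of holomorphic functions on $\Omega$. It has a subtorus $T$ with $H_1(T,\QQ)=R$ such that:
\begin{enumerate}
\item the subtorus $T_A\subset T$ defined by $A^\perp$ has no fixed point outside $\pi^{-1}(D(A))$;
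\item some point $y\in\pi^{-1}(b)$ has a stabilizer with identity component $T$.
\end{enumerate}
\end{lemm}

\proof Let $Z$ be a nearby smooth fivefold. We first check that $\cV\ra H_5(Z,\QQ)$ is injective. The space $\cV$ injects into $H_5(Z-X,\QQ)$, because the affine fivefold $Z_b^0$ has $H_6=0$. So our kernel lies in the kernel $\Lambda_\QQ$ of $H_5(Z-X,\QQ)\ra H_5(Z,\QQ)$. When $P$ varies in a Zariski open set, it defines a local subsystem of $\Lambda_\QQ$ of rank at most $16$. Since $\Lambda_\QQ$ is irreducible of rank $22$, this subsystem is zero.

Thus $\cV^\perp\subset H_5(Z,\QQ)$ has dimension $26$, and $\cV^\perp\cap\cV=R$. An integral class $\gamma\in\cV^\perp$ is invariant under the local monodromy. The closed form $dI_\gamma$ of \S 2.3 is defined on $\Omega\cap B_n$, and extends to $\Omega$ by Hartogs' theorem. Its Hamiltonian vector field $\xi_\gamma$ extends to the normal space $\pi^{-1}(\Omega)$. It is tangent to the compact fibers, hence complete. On a smooth fiber its flow at time $t$ is the translation by $t\gamma$, so the flow has period one. This defines $K$ and $T$.

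Suppose that the circle of $\gamma$ fixes a point over $b'$, and let $\Omega'$ be a small ball around $b'$. Then the orbits of this circle are homologous to zero in $\pi^{-1}(\Omega')$. The classes in $\cV(b')^\perp$, seen in $H^1$ of a nearby smooth fiber of $\pi$, are invariant under the monodromy at $b'$. They come from $H^1(\pi^{-1}(\Omega'),\QQ)$. This follows from the local invariant cycle theorem (\cite{BBD}, 6.2.9) applied to a resolution, which has the same $H^1$ because the singularities are rational. So these classes vanish on $\gamma$, that is, $\gamma\in\cV(b')$. This proves (1). For $b'=b$ it also shows that the identity component of any stabilizer lies in $T$.

It remains to find a fixed point of $T$ over $b$. Let $\eta$ be the monodromy of the fivefolds $P+uv=s$ around $s=0$. The variation map of an isolated hypersurface singularity is bijective, and $H_5(Z,\QQ)\ra\cV^*$ is onto. So the image of $\eta-1$ is $\cV$, and $R$ lies in both the image and the kernel of $\eta-1$. Hence $R$ has negative weight for the monodromy filtration centered at zero. By Schmid's estimates (\cite{Sd}, Theorem 6.6), the Hodge norm $\|\gamma\|$ of any $\gamma\in R$ tends to zero with $s$.

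Restrict a Fubini--Study metric to $M$. On a smooth fiber, its average under translations is a fixed multiple of the flat metric of the polarization. So the mean value of $|\xi_\gamma|^2$ on this fiber is a fixed multiple of $\|\gamma\|^2$. Let $\gamma$ run over an integral basis of $R$. The minimum of the continuous function $\sum|\xi_\gamma|^2$ on the fiber over $s$ then tends to zero. Since $\pi$ is proper, the $\xi_\gamma$ have a common zero $y$ over $b$. \qed

\begin{theo}\label{nonquot}
On a variety of IM type, the points which are not quotient singularities form a closed analytic set of dimension at least $20$. In particular no such variety is an orbifold.
\end{theo}

\proof This set is closed. It is a union of symplectic leaves \cite{Ka}, since Hamiltonian flows are transitive on each leaf. It deforms locally trivially with $M$, so we may work on a model of a general $X$. We claim that the point $y$ of Lemma \ref{torus} belongs to it.

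Suppose instead that $(M,y)$ is the quotient of $(\CC^{42},0)$ by a finite group acting freely in codimension one. The form $\sigma$ lifts to a symplectic form, and the fields $\xi_\gamma$ lift as well. A finite cover of $T$ then acts on $(\CC^{42},0)$, and we may assume that the action is linear. It is symplectic. So the weight zero has even multiplicity $2k$, and the other weights are $\pm w_1,\ldots,\pm w_m\in R^*$, with $k+m=21$.

The values at the origin of the fields $\xi_\gamma$, $\gamma\in\cV^\perp$, have weight zero. Their real span has dimension $26-6=20$. Their complex span is isotropic, because the functions $I_\gamma$ Poisson commute. Hence $k\ge10$.

Let $m(A)$ be the number of indices $i$ with $w_i\in A$. The fixed space of $T_A$ is symplectic, of dimension $2k+2m(A)$, and by Lemma \ref{torus} it maps into $D(A)$. The fibers of $\pi$ are Lagrangian by \cite{Sw}, so every subvariety of their preimages in $(\CC^{42},0)$ is isotropic. Therefore
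$$k+m(A)\le\dim_bD(A).$$
We now apply Lemma \ref{dim}. For $A=0$ we get $k=10$, so $m=11$. For $A=\QQ w_i$ we find that $w_i$ is proportional to a root $\alpha_i$, and to no other $w_j$. For $A=\QQ w_i+\QQ w_j$ we find that $\alpha_i$ and $\alpha_j$ generate a system of type $A_2$, whose plane contains no third root $\alpha_l$.

With the positive definite form of $E_6$, this gives $\alpha_i\cdot\alpha_j=\pm1$ for $i\ne j$. Choose the signs so that $\alpha_1\cdot\alpha_j=1$ for all $j>1$. If $\alpha_i\cdot\alpha_j=-1$ for some $i,j>1$, then $\alpha_1-\alpha_i-\alpha_j$ has square zero, and three of our roots are coplanar. This is excluded. So the Gram matrix of $\alpha_1,\ldots,\alpha_{11}$ has $2$ on the diagonal and $1$ elsewhere. It has rank $11$, which is impossible in a space of dimension $6$. This proves the claim.

The whole orbit $Ky$, of real dimension $20$, thus consists of points which are not quotient singularities. Finally let the linear forms $u,v$ vary. The quadrics $uv$ form a variety of dimension $10$ in $\PP^{20}$. For general $P$ it does not meet the $\PP^5$ of polar quadrics, so its projection to $\PP\cQ$ is finite. Hence $b$ moves in dimension $10$, and the theorem follows. \qed

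\noindent{\it Remark}. We expect that $(M,y)$ is the product of $(\CC^{20},0)$ with the closure of the minimal nilpotent orbit of $E_6$, which has dimension $22$. The argument above does not prove this.

\end{document}
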